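\documentclass[a4paper,12pt,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{On the complete friction--noise relation\\ for nonequilibrium baths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A driven bath gives a probe a friction kernel and a noise covariance that need not be proportional. We determine which pairs can occur when the bath is overdamped, at given temperature, coupling strength and relaxation time. The answer is one inequality at complex frequencies. It strengthens the finite-frequency fluctuation--response inequality, and it is also sufficient: every pair satisfying it is a uniform limit of pairs produced by independent driven particles in three dimensions. Multi-exponential pairs that also obey a short-time sum rule are produced exactly by harmonic networks. In the Markov limit we find the exact region of possible friction coefficients and noise amplitudes. In particular, negative friction never exceeds one eighth of the largest equilibrium friction.
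\end{abstract}

\section{Induced friction and noise}

A probe suspended in a medium is commonly described by a generalized Langevin equation, with a memory kernel $\gamma$ for the friction and a covariance $C$ for the noise. If the medium is in equilibrium at temperature $T$, the second fluctuation--dissipation theorem gives $C=T\gamma$, whatever the medium is made of \cite{kubo}. We set $k_B=1$.

Now let the medium consist of driven particles, which themselves dissipate into a thermal reservoir. Maes \cite{maes} showed that the friction then has an entropic part, proportional to $C$, and a frenetic part, which is another time-correlation in the medium. That formula has been extended and applied in many directions \cite{ms,km,pm2,kms}. The frenetic part can dominate, and the friction can become negative \cite{gkt,pm}.

To evaluate the frenetic part one needs the forces inside the medium, which are usually unknown. The formula therefore leaves open the question that the equilibrium theorem answers. Given two functions $\gamma$ and $C$, is there a bath that produces them?

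Several necessary conditions are known. The closest to our purpose is the finite-frequency fluctuation--response inequality of Dechant \cite{dechant}, which bounds a response by a power spectrum; see also \cite{zl,kwon}. Other bounds involve the entropy production together with the spectral gap of the symmetrized dynamics \cite{psd,gu}. To our knowledge, no such condition has been shown to be sufficient.

We give a condition that is necessary and sufficient, for every prescribed lower bound on that gap. Dechant's inequality is its limit for vanishing gap. Because the condition is sufficient, optimizing over all baths reduces to optimizing over explicit functions. We carry that out for the friction coefficient and the noise amplitude.

The results are stated in the next section. Section \ref{resp} collects what we need from response theory. Necessity is proved in Section \ref{nec}, and the baths are constructed in Section \ref{suf}. Section \ref{mar} treats the Markov limit, and Section \ref{rem} compares with earlier work.

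\section{Discussion of results}\label{disc}

We begin with the driven rotors of \cite{maes}, without pinning potential. Each angle obeys $\dot\theta_t=F+\sqrt{2T}\,\xi_t$, with $\xi_t$ standard white noise, and pushes the probe with a force proportional to $\sin\theta_t$. To leading order in the coupling,
\begin{equation}\label{rotor}
C(t)=C(0)\,e^{-Tt}\cos Ft,\qquad \gamma(t)=\int_t^\infty C(s)\,\id s .
\end{equation}
The friction coefficient is $\int_0^\infty\gamma=C(0)(T^2-F^2)/(T^2+F^2)^2$. It is smallest at $F=\sqrt3\,T$, where it equals $-1/8$ times its value at $F=0$. We will see that no bath with the same relaxation time and coupling strength gives a more negative friction, however many particles it has and however it is driven.

\subsection{Set-up}

The bath coordinates $Q_t$ take values in a Euclidean space or a flat torus, and evolve by
\begin{equation}\label{sea}
\dot Q_t=F(Q_t)-\nabla U(Q_t,q_t)+\sqrt{2T}\,\xi_t .
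\end{equation}
The forces are smooth, and $F$ need not be a gradient. The probe position $q_t$ stays near $q_0=0$. Brackets denote expectations in the stationary process with the probe held at $0$. That process has density $\rho$, and semigroup $P_t=e^{tL}$ on $L^2(\rho)$. We write $g$ for the force $-\partial_qU(\cdot,0)$ on the probe, minus its mean.

To leading order, the bath exerts on the probe a statistical force, a friction $-\int_0^t\gamma(t-s)\dot q_s\,\id s$, and a centered noise with covariance $C$. The result of \cite{maes} is that, for $t\ge0$,
\begin{equation}\label{maes}
C(t)=\langle g(Q_0)g(Q_t)\rangle,\qquad
\gamma(t)=\frac1{2T}\Big[C(t)-\int_{-\infty}^0\langle Lg(Q_u)\,g(Q_t)\rangle\,\id u\Big].
\end{equation}
We take \eqref{maes} as the definition of the \emph{pair} $(\gamma,C)$ of a bath. No further approximation is made.

We assume that $g$ is in the domain of $L$, and that on this domain one may integrate by parts:
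\begin{equation}\label{dir}
\cE(u,v):=T\langle\nabla u\cdot\nabla v\rangle=-\tfrac12\langle u\,Lv+v\,Lu\rangle .
\end{equation}
That is automatic on a torus and for linear forces.

Two static quantities enter the results. The \emph{coupling strength} is $\kappa=\cE(g,g)$. The bath has \emph{gap at least} $\lambda>0$ if
\begin{equation}\label{poinc}
\cE(u,u)\ge\lambda\langle u^2\rangle\qquad\text{whenever }\langle u\rangle=0 .
\end{equation}
This Poincar\'e inequality involves only $\rho$ and $T$. It says that the equilibrium bath with the same density relaxes within a time $1/\lambda$, and it places no restriction on the steady currents. The rotors above have gap $T$. For $N$ independent copies of a bath with force $N^{-1/2}\sum_jg(Q^j)$, the pair, the gap and $\kappa$ are those of one copy.

\subsection{The relation}

We write $\hat f(z)=\int_0^\infty e^{-zt}f(t)\,\id t$ and $(f\star f)(t)=\int_0^\infty f(s)f(s+|t|)\,\id s$. A bath is called \emph{harmonic} if its drift and the force $g$ are linear in $Q$. The linear interactions may be nonreciprocal.

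\begin{theorem}\label{main}
Fix $T,\lambda,\kappa>0$. Let $\gamma$ and $C$ be real continuous functions on $[0,\infty)$, and put
\[
\delta=\kappa-\lambda C(0).
\]
The following are equivalent.
\begin{itemize}
\item[(a)] $(\gamma,C)$ is a uniform limit of pairs of baths with coupling strength $\kappa$ and gap at least $\lambda$.

\item[(b)] We have $\delta\ge0$ and $T\gamma(t)=\int_t^\infty R(s)\,\id s$ for a real function $R$. For all $\re z>-\lambda$ the transforms $\hat R(z)$ and $\hat C(z)$ converge absolutely, $\re\hat C(z)\ge0$, and
\begin{equation}\label{ineq}
\boxed{\ \big|\hat R(z)-\lambda\hat C(z)\big|^2\le\delta\,\re\hat C(z).\ }
\end{equation}

\item[(c)] We have $\delta\ge0$, and there are a real $\phi\in L^2(0,\infty)$ and a real continuous positive definite function $k$ such that
\begin{align}
C(t)&=e^{-\lambda t}\big[(\phi\star\phi)(t)+k(t)\big],\label{repC}\\
T\gamma(t)&=\int_t^\infty\Big[\lambda C(s)+\sqrt{\delta/2}\;e^{-\lambda s}\phi(s)\Big]\id s.\label{repG}
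\end{align}
\end{itemize}
The baths in (a) can all be chosen harmonic. They can also all be chosen to consist of one particle on a three-dimensional torus.
\end{theorem}

We call such a pair \emph{admissible}. Every pair of an actual bath is admissible. Conversely, a relation between friction and noise that holds for all these baths, and is preserved under uniform limits, is a consequence of (b).

Statement (c) shows how much of the friction is fixed by the noise. Since $\|\phi\|_2^2\le C(0)\le\kappa/\lambda$, it gives
\begin{equation}\label{tube}
|C(t)|\le C(0)e^{-\lambda t},\qquad
\Big|T\gamma(t)-\lambda\int_t^\infty C(s)\,\id s\Big|\le\frac12\sqrt{\frac{\delta\,C(0)}{\lambda}}\;e^{-\lambda t}.
\end{equation}
When $\delta=0$ the noise determines the friction, at any driving. That is what happens in \eqref{rotor}.

For the kernels most used in modeling, no limit is needed. An \emph{exponential polynomial} is a real function that is a finite linear combination of terms $t^ne^{-\mu t}$ with complex $\mu$.

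\begin{theorem}\label{exact}
Two exponential polynomials $\gamma,C$ form the pair of a bath with coupling strength $\kappa$ and gap at least $\lambda$ if and only if they satisfy (b) and
\begin{equation}\label{sum}
T\gamma'(0)=C'(0)=-\kappa .
\end{equation}
The bath can be chosen harmonic, with finitely many coordinates.
\end{theorem}

The sum rule \eqref{sum} holds for every bath, so $\kappa$ can be read off from the noise. It is absent from Theorem \ref{main} because a derivative at one point is not preserved under uniform limits.

As an example, take exponential noise and exponential memory with different rates. By \eqref{sum} they must be of the form
\[
C(t)=\frac\kappa\mu\,e^{-\mu t},\qquad T\gamma(t)=\frac{\kappa}{\mu'}\,e^{-\mu't},\qquad\mu'\ne\mu .
\]
We check in Section \ref{harm} that such a bath exists, with gap at least $\lambda$, exactly when
\begin{equation}\label{example}
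\lambda<\mu<\mu'\qquad\text{and}\qquad\mu(\mu'-\mu)\le2(\mu-\lambda)(\mu'-\lambda).
\end{equation}
The noise has to outlast the memory. Moreover, the largest possible gap tends to $\mu/2$ as $\mu'\to\infty$. The two kernels together thus reveal a relaxation time $1/\lambda$ that is longer than the decay time of either.

\subsection{The Einstein relation becomes a region}

A slow probe sees only the friction coefficient $\bar\gamma=\int_0^\infty\gamma$ and the noise amplitude $B=\int_0^\infty C$. Their dimensionless forms are
\[
\nu=\frac{\lambda^2T\bar\gamma}{\kappa},\qquad b=\frac{\lambda^2B}{\kappa},
\]
and the Einstein relation is $\nu=b$. For $0\le b\le1$ define
\begin{align}
\nu_-(b)&=\begin{cases}\tfrac12(b-\sqrt b\,),&b\le\tfrac14,\\[1mm] 2b^2-b,&b\ge\tfrac14,\end{cases}\label{lower}\\
\nu_+(b)&=\inf_{0<r<1}\Lambda_r(b),\qquad
\Lambda_r(b)=\frac{1+r^2}{2r(1+r)}\,b+\frac{r(1+r^2)^2}{8(1-r^2)^2}.\label{upper}
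\end{align}

\begin{theorem}\label{markov}
The closure of the set of values $(b,\nu)$ taken by baths with coupling strength $\kappa$ and gap at least $\lambda$ is
\[
\{(b,\nu):\ 0\le b\le1,\ \ \nu_-(b)\le\nu\le\nu_+(b)\}.
\]
In particular
\begin{equation}\label{eighth}
-\frac18\,\frac{\kappa}{T\lambda^2}\ \le\ \bar\gamma\ \le\ \frac{\kappa}{T\lambda^2},
\end{equation}
and both bounds are attained.
\end{theorem}

The upper bound in \eqref{eighth} is reached by the undriven rotor, and the lower one by the rotor at $F=\sqrt3\,T$. Negative friction requires $0<b<1/2$. For small noise, $\nu_\pm(b)\sim\pm\sqrt b/2$. The effective temperature $B/\bar\gamma$ can therefore be arbitrarily small and of either sign, but only when the friction is small as well.

\section{Response in and out of equilibrium}\label{resp}

By \eqref{dir} and \eqref{poinc}, $\|P_tu\|\le e^{-\lambda t}\|u\|$ for centered $u$. Hence $C(t)=-\int_t^\infty\langle g\,LP_sg\rangle\,\id s$. The frenetic integral in \eqref{maes} equals $\int_t^\infty\langle Lg\,P_sg\rangle\,\id s$. Combining the two gives
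\begin{equation}\label{R}
T\gamma(t)=\int_t^\infty R(s)\,\id s,\qquad R(t)=\cE(g,P_tg).
\end{equation}
Here $R/T$ is the linear response of the force to a displacement of the probe, in the form of \cite{agarwal,bmw}. Under detailed balance $L$ is symmetric, so $R=-C'$ and $T\gamma=C$. In general we still have $R(0)=-C'(0)=\kappa$, which is \eqref{sum}.

We will use two rescalings. Multiplying $g$ by a constant multiplies $\gamma$, $C$ and $\kappa$ by its square. Replacing $Q_t$ by $Q_{a^2t}/a$ gives a bath at the same temperature, with pair $(\gamma(a^2t),C(a^2t))$, and with gap and $\kappa$ multiplied by $a^2$. Both operations preserve the class of harmonic baths and the class of baths on three-dimensional tori.

\section{From baths to kernels}\label{nec}

\begin{lemma}\label{rep}
The pair of a bath with coupling strength $\kappa$ and gap at least $\lambda$ satisfies (c).
\end{lemma}

\begin{proof}
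The symmetric form $\cE_\lambda(u,v)=\cE(u,v)-\lambda\langle uv\rangle$ is nonnegative on centered functions, and $\cE_\lambda(g,g)=\delta$. Put $g_s=e^{\lambda s}P_sg$. By \eqref{dir},
\begin{equation}\label{bal}
\frac{\id}{\id s}\langle g_s\,g_{s+t}\rangle=-2\,\cE_\lambda(g_s,g_{s+t}).
\end{equation}
For $t=0$ this gives $2\int_0^\infty\cE_\lambda(g_s,g_s)\,\id s\le C(0)$. By Cauchy--Schwarz, the right-hand side of \eqref{bal} is then integrable in $s$ for every $t\ge 0$.

Define $\phi(s)=\sqrt{2/\delta}\;\cE_\lambda(g,g_s)$. If $\delta=0$, then $\cE_\lambda(g,g_s)=0$ and we take $\phi=0$. In both cases $\phi(s)^2\le2\cE_\lambda(g_s,g_s)$, so $\phi\in L^2$. Formula \eqref{R} becomes \eqref{repG}.

Integrating \eqref{bal} gives \eqref{repC} with
\[
k(t)=\lim_{s\to\infty}\langle g_s\,g_{s+|t|}\rangle+2\int_0^\infty\cE^\perp(g_s,g_{s+|t|})\,\id s .
\]
Here $\cE^\perp(u,v)=\cE_\lambda(u,v)-\cE_\lambda(g,u)\cE_\lambda(g,v)/\delta$, with the last term omitted if $\delta=0$. This form is nonnegative by Cauchy--Schwarz. Set $g_s=0$ for $s<0$. For real $a_i,t_i$ and $u_s=\sum_ia_ig_{s+t_i}$,
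\[
\sum_{i,j}a_ia_j\,k(t_i-t_j)=\lim_{s\to\infty}\langle u_s^2\rangle+2\int_{-\infty}^\infty\cE^\perp(u_s,u_s)\,\id s\ge0 .
\]
So $k$ is positive definite. It is continuous because $C$ and $\phi\star\phi$ are.
\end{proof}

\begin{proof}[Proof that (c) implies (b)]
Let $R$ be the integrand in \eqref{repG}, and write $\zeta=z+\lambda=\epsilon+i\omega$ with $\epsilon>0$. Absolute convergence is clear, and $\hat R(z)-\lambda\hat C(z)=\sqrt{\delta/2}\,\hat\phi(\zeta)$. Extend $\phi$ by zero to negative times. Since $k$ is positive definite,
\begin{align*}
\frac{\re\hat C(z)}{\epsilon}&=\int_0^\infty\!\!\int_0^\infty e^{-\zeta s-\bar\zeta t}\,(\phi\star\phi+k)(s-t)\,\id s\,\id t\\
&\ge\int_{-\infty}^\infty\Big|\int_0^\infty e^{-\zeta s}\phi(s+u)\,\id s\Big|^2\id u .
\end{align*}
For $u<0$ the inner integral equals $e^{\zeta u}\hat\phi(\zeta)$. Keeping only those $u$ gives $\re\hat C(z)\ge|\hat\phi(\zeta)|^2/2$, which proves (b).
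\end{proof}

\begin{proof}[Proof that (b) implies (c)]
Put $\phi(t)=\sqrt{2/\delta}\,e^{\lambda t}[R(t)-\lambda C(t)]$. If $\delta=0$, then \eqref{ineq} gives $R=\lambda C$ almost everywhere, and we take $\phi=0$. So \eqref{repG} holds.

For $\epsilon>0$ let $\phi_\epsilon(t)=e^{-\epsilon t}\phi(t)$ and $c_\epsilon(t)=e^{(\lambda-\epsilon)|t|}C(|t|)$. The function $c_\epsilon$ is continuous and integrable, and its Fourier transform satisfies
\[
2\re\hat C(-\lambda+\epsilon+i\omega)\ge|\hat\phi_\epsilon(i\omega)|^2 .
\]
A nonnegative Fourier transform of such a function is integrable, with integral $2\pi c_\epsilon(0)$. Hence $\|\phi_\epsilon\|_2^2\le C(0)$, and $c_\epsilon-\phi_\epsilon\star\phi_\epsilon$ is positive definite. Letting $\epsilon\downarrow0$ gives $\phi\in L^2$ and \eqref{repC}.
\end{proof}

If $e^{\lambda t}C$ and $e^{\lambda t}R$ are integrable, the last proof works directly with $\epsilon=0$. The inequalities in (b) then need only be checked on the line $\re z=-\lambda$.

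\begin{proof}[Proof that (a) implies (b)]
Let the pairs $(\gamma_n,C_n)$ converge uniformly to $(\gamma,C)$, with $\delta_n$ and $\phi_n$ as in Lemma \ref{rep}. Then $\delta_n\to\delta\ge0$. The $\phi_n$ are bounded in $L^2$, so a subsequence converges weakly to some $\phi$. By \eqref{tube} and dominated convergence, \eqref{repG} passes to the limit. So do $\hat C_n(z)$ and $\hat R_n(z)$ for $\re z>-\lambda$. Every $(\gamma_n,C_n)$ satisfies (b), and therefore the limit does.
\end{proof}

\section{From kernels to baths}\label{suf}

We first record a criterion for convergence.

\begin{lemma}\label{crit}
Let $(\gamma,C)$ satisfy (c). Consider a sequence of baths whose gaps have lower limit at least $\lambda$, and for which
\begin{equation}\label{four}
\kappa_n\to\kappa,\qquad C_n(0)\to C(0),\qquad\hat C_n(z)\to\hat C(z),\qquad\hat R_n(z)\to\hat R(z)
\end{equation}
for all rational $z>0$. Then (a) holds, with rescaled versions of these baths.
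\end{lemma}

\begin{proof}
Write $C_n(t)=\int\cos\omega t\;\mu_n(\id\omega)$ with $\mu_n$ a symmetric positive measure, and let $\mu$ correspond to $C$. Since $\hat C_n(z)=\int z(z^2+\omega^2)^{-1}\mu_n(\id\omega)$, every vague limit point of $(\mu_n)$ equals $\mu$. The total masses converge, so $\mu_n\to\mu$ weakly, and $C_n\to C$ locally uniformly.

For large $n$, Lemma \ref{rep} applies with $\lambda/2$. It shows that $e^{\lambda t/4}R_n$ is bounded in $L^2$, and \eqref{four} identifies the weak limit. So the $\gamma_n$ are equicontinuous and converge pointwise to $\gamma$. The exponential bounds \eqref{tube} make both convergences uniform on $[0,\infty)$.

Finally, the rescalings of Section \ref{resp}, with factors tending to one, make the gap at least $\lambda$ and the coupling strength equal to $\kappa$. They do not change the limit.
\end{proof}

\subsection{From harmonic networks}\label{harm}

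Let $K$ be a linear map on a finite-dimensional Euclidean space, with $H=(K+K^{\mathsf T})/2\ge\lambda$. For a vector $a$ write $\ell_a(Q)=T^{-1/2}H^{1/2}a\cdot Q$. Consider the bath
\begin{equation}\label{ou}
\dot Q_t=-H^{-1/2}K^{\mathsf T}H^{1/2}Q_t+\sqrt{2T}\,\xi_t,\qquad g=\ell_a .
\end{equation}
The covariance $TH^{-1}$ solves its Lyapunov equation, so $\rho\propto\exp(-Q\cdot HQ/2T)$. By the Gaussian Poincar\'e inequality, the gap is at least $\lambda$. Moreover
\[
\langle\ell_u\ell_v\rangle=u\cdot v,\qquad\cE(\ell_u,\ell_v)=u\cdot Hv,\qquad L\ell_u=-\ell_{Ku}.
\]
Therefore
\begin{equation}\label{KH}
C(t)=a\cdot e^{-tK}a,\qquad R(t)=a\cdot He^{-tK}a .
\end{equation}
Taking direct sums of the data $(K,a)$ adds the pairs. We need two kinds of block.

\emph{Shift blocks.} Let $f$ be a decaying exponential polynomial. Take the span of $f$ and its derivatives, a finite-dimensional subspace of $L^2(0,\infty)$, with $K=\lambda-\id/\id s$ and $a=f$. Integration by parts gives $u\cdot Hv=\lambda\,u\cdot v+u(0)v(0)/2$, so $H\ge\lambda$. Since $e^{-tK}f=e^{-\lambda t}f(\cdot+t)$,
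\begin{equation}\label{shift}
C(t)=e^{-\lambda t}(f\star f)(t),\qquad R(t)=\lambda C(t)+\tfrac12f(0)\,e^{-\lambda t}f(t).
\end{equation}

\emph{Rotation blocks.} In the plane take $K=\left(\begin{smallmatrix}\lambda&-\omega\\ \omega&\lambda\end{smallmatrix}\right)$. Then
\begin{equation}\label{rot}
C(t)=|a|^2e^{-\lambda t}\cos\omega t,\qquad R=\lambda C .
\end{equation}

\begin{proof}[Proof of Theorem \ref{exact}]
Necessity was shown above. Conversely, assume (b) and \eqref{sum}. The functions $\phi$ and $k$ constructed in Section \ref{nec} are then exponential polynomials on $t\ge0$, and $\phi$ decays because it is in $L^2$. From \eqref{sum} and $(\phi\star\phi)'(0^+)=-\phi(0)^2/2$ we get
\begin{equation}\label{init}
\phi(0)=\sqrt{2\delta},\qquad k'(0^+)=\lambda C(0)-\kappa+\tfrac12\phi(0)^2=0 .
\end{equation}

The transform $\hat k$ is rational, vanishes at infinity, and has nonnegative real part in the right half-plane. Its poles on the imaginary axis are therefore simple, with positive residues. They contribute a sum $\sum_jc_j\cos\omega_jt$ to $k$, with $c_j>0$, and contribute nothing to $\re\hat k$ on the rest of the axis. The remaining part of $k$ decays and has a nonnegative rational Fourier transform. By spectral factorization \cite{lp}, that part equals $\psi\star\psi$ for a decaying exponential polynomial $\psi$. The second identity in \eqref{init} gives $\psi(0)=0$.

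Take the direct sum of the shift blocks for $\phi$ and $\psi$ and the rotation blocks with $\omega=\omega_j$, $|a|^2=c_j$. By \eqref{shift}--\eqref{init}, its pair is given by \eqref{repC}--\eqref{repG}. Its coupling strength is $R(0)=\kappa$.
\end{proof}

\begin{proof}[Proof that (c) implies (a), with harmonic baths]
Choose decaying exponential polynomials $\phi_n\to\phi$ in $L^2$ with $\phi_n(0)=\sqrt{2\delta}$. For instance, truncate the Laguerre expansion of $\phi$, and correct the value at $0$ by a multiple of $e^{-Ms}$ with $M$ large. By Bochner's theorem, $k$ is a pointwise limit of finite cosine sums $k_n$ with nonnegative coefficients and $k_n(0)=k(0)$.

The corresponding blocks form a bath with gap at least $\lambda$. Its pair is \eqref{repC}--\eqref{repG} with $\phi_n$, $k_n$ and the same $\delta$. Its coupling strength is $\lambda C_n(0)+\delta\to\kappa$. Lemma \ref{crit} applies.
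\end{proof}

The equivalence in Theorem \ref{main} is now proved. For \eqref{ou} with coupling energy $-q\,g(Q)$, the bath equation is linear in $q_t$. The generalized Langevin equation is then exact, with Gaussian noise, at any coupling and any displacement.

We can now verify \eqref{example}. There $\delta=\kappa(\mu-\lambda)/\mu$, and $\delta=0$ would force $\mu'=\mu$, so we need $\lambda<\mu$. For $\lambda<\min(\mu,\mu')$, inequality \eqref{ineq} on the line $\re z=-\lambda$ reads
\[
|(\mu-\lambda)(z+\mu')-\mu(\mu'-\mu)|\le(\mu-\lambda)\,|z+\mu'| .
\]
This is equivalent to $0\le\mu(\mu'-\mu)\le2(\mu-\lambda)(\mu'-\lambda)$. Since $\lambda$ may always be lowered, $\mu'<\mu$ is excluded for every $\lambda$, and \eqref{example} follows.

\subsection{From particles in three dimensions}

It remains to approximate a harmonic bath of any dimension by a single particle in three dimensions. We pass through finite networks.

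A \emph{network} consists of finitely many sites $i$, probabilities $\pi_i>0$, and fluxes $w_{ij}>0$ for $i\ne j$, with $\sum_jw_{ij}=\sum_jw_{ji}$. For each edge $e=(i,j)$ with $i<j$, put
\[
J_e=w_{ij}-w_{ji},\qquad c_e=\frac{w_{ij}-w_{ji}}{\log w_{ij}-\log w_{ji}},
\]
with $c_e=w_{ij}$ if $J_e=0$. The logarithmic mean $c_e$ lies between the minimum and the arithmetic mean of $w_{ij}$ and $w_{ji}$. Define
\[
(\cL u)_i=\sum_j\frac{w_{ij}}{\pi_i}(u_j-u_i),\qquad\cE^c(u,v)=\sum_ec_e(u_j-u_i)(v_j-v_i).
\]

\begin{lemma}\label{tubes}
Suppose $c_e\ge\lambda'\pi_i\pi_j$ for all edges, with $\lambda'>0$, and let $\sum_i\pi_ig_i=0$. There is a sequence of baths on three-dimensional tori whose gaps have lower limit at least $\lambda'$, and for which $\kappa$, $C(0)$, $\hat C(z)$, $\hat R(z)$ converge respectively to
\begin{equation}\label{netdata}
\cE^c(g,g),\qquad\sum_i\pi_ig_i^2,\qquad\sum_i\pi_ig_iu_i,\qquad\cE^c(g,u).
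\end{equation}
Here $u=(z-\cL)^{-1}g$, and $z>0$ is arbitrary.
\end{lemma}

\begin{proof}
\emph{Construction.} Place points $Q_i$ in general position in a small part of the unit torus, so that the segments joining them meet only at their ends. Around $Q_i$ take the convex room
\[
\Omega_i=\{Q:\ |Q-Q_i|<2r,\ \ (Q-Q_i)\cdot\tau<r\ \text{ for each unit edge direction $\tau$ leaving }Q_i\}.
\]
For small $r$ the rooms have disjoint closures, and each segment stays away from all rooms but those at its ends. It leaves these perpendicularly, through flat faces.

Let $m_e$ be the length measure on the segment $e$, convolved with a fixed smooth radial probability density of sufficiently small support. Outside the rooms, the supports of the $m_e$ are disjoint straight cylinders $Z_e$, of length $l_e$, whose end discs lie in the flat faces. On $Z_e$ the function $m_e$ does not depend on the axial coordinate $s$, and it has integral one over each cross-section. With $\tau_e$ the unit vector from $Q_i$ to $Q_j$, the field $I=\sum_eJ_em_e\tau_e$ is smooth. It has zero divergence because the fluxes balance at every site.

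Let $\theta_\epsilon\ge0$ be smooth, bounded uniformly in $\epsilon$, equal to $\pi_i/|\Omega_i|$ on $\Omega_i$, and zero at distance more than $\epsilon^3$ from the rooms. Put
\[
\rho_\epsilon=\theta_\epsilon+\epsilon\sum_ec_el_em_e+\epsilon^2,\qquad
L_\epsilon u=\frac1{\rho_\epsilon}\Big[\frac1\epsilon\nabla\cdot(\rho_\epsilon\nabla u)+I\cdot\nabla u\Big].
\]
After multiplying lengths by $\sqrt{\epsilon T}$, this is the generator of a bath at temperature $T$ with smooth forces. Its stationary density is proportional to $\rho_\epsilon$. As $\int\rho_\epsilon\to1$, we may ignore the normalization and write $\cE_\epsilon(u,v)=\epsilon^{-1}\int\rho_\epsilon\nabla u\cdot\nabla v$.

\emph{Estimates.} For $u\in H^1$ let $u_i$ be its average over $\Omega_i$. Put $E=\cE_\epsilon(u,u)$ and $M=\max_i|u_i|$. Implied constants below do not depend on $u$ or $\epsilon$. The Poincar\'e inequalities on the rooms and on the torus give
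\begin{equation}\label{e1}
\|u-u_i\|^2_{H^1(\Omega_i)}=O(\epsilon E),\qquad\|u\|_{H^1}^2=O(E/\epsilon+M^2).
\end{equation}
Integrating along a tube and using the trace inequality in its end rooms,
\begin{equation}\label{e2}
D_e:=\int_{Z_e}m_e\,\partial_su=u_j-u_i+O(\sqrt{\epsilon E}).
\end{equation}
In the same way $\int m_eu^2=O(E+M^2)$, since $\int m_e|\nabla u|^2=O(E)$. The layer outside the rooms where $\theta_\epsilon\ne0$ has volume $O(\epsilon^3)$. By H\"older's inequality and the embedding $H^1\subset L^6$, the integral of $u^2$ over that layer is $O(\epsilon^2\|u\|^2_{H^1})$. Together with \eqref{e1}, these bounds give
\begin{equation}\label{e3}
\int\rho_\epsilon u^2=\sum_i\pi_iu_i^2+O\big(\epsilon(E+M^2)\big).
\end{equation}

\emph{The gap.} Cauchy--Schwarz in each tube gives $\sum_ec_eD_e^2\le E$. Add a constant to $u$ so that $\sum_i\pi_iu_i=0$. By \eqref{e2},
\[
\lambda'\sum_i\pi_iu_i^2=\lambda'\sum_{i<j}\pi_i\pi_j(u_j-u_i)^2\le\cE^c(u,u)\le\big(1+O(\sqrt\epsilon)\big)E .
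\]
Hence $M^2=O(E)$, and \eqref{e3} shows that the gap is at least $\lambda'-O(\sqrt\epsilon)$.

\emph{The resolvent.} Let $v$ be a fixed Lipschitz function on the torus, equal to a constant $v_i$ on each room and depending only on $s$ in each tube. Outside the rooms the weight $\theta_\epsilon/\epsilon+\epsilon$ has integral $O(\epsilon)$. So, by Cauchy--Schwarz,
\begin{equation}\label{e4}
\cE_\epsilon(v,u)=\sum_ec_el_e\int_{Z_e}m_e\,v'(s)\,\partial_su+O(\sqrt{\epsilon E}).
\end{equation}
Let $G$ be such a function, with values $g_i$ in the rooms and linear in the tubes. By \eqref{e2} and \eqref{e4},
\begin{equation}\label{e5}
\cE_\epsilon(G,u)=\cE^c(g,u)+O(\sqrt{\epsilon E}).
\end{equation}

Now take $u=(z-L_\epsilon)^{-1}G$. For all $v\in H^1$,
\begin{equation}\label{weak}
z\int\rho_\epsilon uv+\cE_\epsilon(v,u)-\int v\,I\cdot\nabla u=\int\rho_\epsilon Gv .
\end{equation}
For $v=u$ the term with $I$ vanishes, which gives
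\begin{equation}\label{energy}
z\int\rho_\epsilon u^2+E\le\frac1z\int\rho_\epsilon G^2 .
\end{equation}
Thus $E$ and $M$ stay bounded.

Given arbitrary values $v_i$, interpolate them in each tube so that $c_el_ev'-J_ev$ is constant. Because $J_e/c_e=\log(w_{ij}/w_{ji})$, that constant is $w_{ji}v_j-w_{ij}v_i$. By \eqref{e1}, the rooms contribute $O(\sqrt\epsilon)$ to the term with $I$. Hence \eqref{e2} and \eqref{e4} give
\begin{align*}
\cE_\epsilon(v,u)-\int v\,I\cdot\nabla u&=\sum_e(w_{ji}v_j-w_{ij}v_i)(u_j-u_i)+O(\sqrt\epsilon)\\
&=-\sum_i\pi_iv_i(\cL u)_i+O(\sqrt\epsilon).
\end{align*}
Insert this and the polarized form of \eqref{e3} into \eqref{weak}. The room averages then satisfy $(z-\cL)u=g+O(\sqrt\epsilon)$. The four limits \eqref{netdata} follow from \eqref{e3} and \eqref{e5}.

Finally, the mean of $G$ tends to zero. We can therefore replace $G$ by smooth centered functions $G_\epsilon$ with $\cE_\epsilon(G-G_\epsilon,G-G_\epsilon)+\int\rho_\epsilon(G-G_\epsilon)^2\to0$. By \eqref{energy}, applied to the difference, the limits are unchanged.
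\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
It suffices to approximate a harmonic pair \eqref{KH}. Fix $0<\lambda'<\lambda$. Let $X_t$ be the stationary process \eqref{ou} built from $K-\lambda'$, with semigroup $P^0_t$ and its own linear observable $g=\ell_a$. Take $h>0$ and a finite partition of the state space into sets $B_i$ of positive probability. Define a network by
\[
\pi_i=\mathrm{Prob}[X_0\in B_i],\qquad w_{ij}=\frac1h\,\mathrm{Prob}[X_0\in B_i,\ X_h\in B_j]+\lambda'\pi_i\pi_j .
\]
The fluxes balance by stationarity, and $c_e\ge\lambda'\pi_i\pi_j$. Let $\Pi$ be the conditional expectation given the partition, and use $\Pi g$ as the force on the network.

On centered functions $\cL=\Pi\,[(P_h^0-1)/h-\lambda']\,\Pi$. The operator in brackets is bounded, and it maps $\ell_v$ to $-\ell_{K_hv}$, where
\[
K_h=\lambda'+\big(1-e^{-h(K-\lambda')}\big)/h\longrightarrow K\qquad(h\downarrow0).
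\]
Refine the partitions so that $\Pi\to1$ strongly. Then $u=(z-\cL)^{-1}\Pi g$ converges in $L^2$ to $\ell_{(z+K_h)^{-1}a}$.

Let $\cE^{\rm ar}$ be the form $\cE^c$ with arithmetic instead of logarithmic means. It is the symmetric part of $-\cL$ in $L^2(\pi)$. With $\cE^{\rm ar}$ in place of $\cE^c$, the quantities \eqref{netdata} therefore converge to $\kappa$, $C(0)$, $\hat C(z)$, $\hat R(z)$ of \eqref{KH}, when we first refine and then let $h\downarrow0$.

The difference $\mathcal D=\cE^{\rm ar}-\cE^c$ is a nonnegative form, and $\mathcal D(u,u)\le\cE^{\rm ar}(u,u)\le|a|^2/z$. By Cauchy--Schwarz it remains to show that $\mathcal D(\Pi g,\Pi g)\to0$. The two means differ by at most $|J_e|/2$. Let $p_h$ and $p_h^*$ be the densities of $(X_0,X_h)$ and $(X_h,X_0)$. Under refinement,
\begin{align*}
\limsup\mathcal D(\Pi g,\Pi g)&\le\frac1{4h}\iint|p_h-p_h^*|\,\big(g(Q)-g(Q')\big)^2\,\id Q\,\id Q'\\
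&\le\frac1{4h}\,\|p_h-p_h^*\|_1^{1/2}\,\Big(2\big\langle(g(X_h)-g(X_0))^4\big\rangle\Big)^{1/2}.
\end{align*}
The increment is centered Gaussian with variance $O(h)$, so the last factor is $O(h)$. By Girsanov's theorem, the law of $X$ on $[0,h]$ has relative entropy $O(h)$ with respect to the stationary reversible diffusion with the same density. The two-time density of that diffusion is symmetric. Pinsker's inequality then gives $\|p_h-p_h^*\|_1=O(\sqrt h)$, and the bound above is $O(h^{1/4})$.

Apply Lemma \ref{tubes} to these networks and let $\lambda'\uparrow\lambda$. A diagonal sequence satisfies the hypotheses of Lemma \ref{crit}.
\end{proof}

\section{Markov limit}\label{mar}

We now prove Theorem \ref{markov}. By rescaling we may take $\lambda=\kappa=1$. Let $\cK$ be the closure of the set of values $(b,\nu)$ of baths. By Theorem \ref{main} and \eqref{tube}, it is also the closure of the values of admissible pairs, and of the values of the baths \eqref{ou}. Direct sums with weighted forces show that $\cK$ is convex.

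\subsection{Reduction to sequences}

In (c) we now have $\delta+\|\phi\|_2^2+k(0)=1$, while
\[
b=\int_0^\infty C(t)\,\id t,\qquad\nu=\int_0^\infty t\,R(t)\,\id t .
\]
The pair with $k(t)=\cos\omega t$ and $\phi=\delta=0$ gives the point
\begin{equation}\label{parab}
(b,\nu)=(x,\,2x^2-x),\qquad x=1/(1+\omega^2).
\end{equation}
These are the values of the rotors \eqref{rotor}, with $\omega=F/T$. By Bochner's theorem, every admissible value is a mixture of such points and of a value with $k=0$. The points \eqref{parab} are themselves limits of values with $k=0$: take $\delta=0$ and $\phi$ proportional to $\cos\omega s$ on a long interval. So an affine inequality that holds for $k=0$ holds on all of $\cK$.

Let $k=0$, and put $(S\phi)(s)=\int_0^\infty e^{-t}\phi(s+t)\,\id t$. With the scalar product of $L^2(0,\infty)$,
\[
b=(\phi,S\phi),\qquad\nu=(\phi,S^2\phi)+\sqrt{\delta/2}\;(S^2\phi)(0).
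\]
Use the orthonormal Laguerre basis $e_1,e_2,\dots$, with $\hat e_n(\zeta)=\sqrt2\,(1-\zeta)^{n-1}(1+\zeta)^{-n}$. The adjoint of $S$ multiplies Laplace transforms by $1/(1+\zeta)$, so $S^*e_n=(e_n+e_{n+1})/2$. Also $(S\psi)(0)=(e_1,\psi)/\sqrt2$ for any $\psi$. Set $f_0=\sqrt\delta$ and $f_n=(e_n,\phi)$ for $n\ge1$. Then $\sum_{n\ge0}f_n^2=1$, and
\begin{equation}\label{seq}
\begin{split}
b&=\frac12\sum_{n\ge1}f_n(f_n+f_{n+1}),\\
\nu&=\frac14\sum_{n\ge1}f_n(f_n+2f_{n+1}+f_{n+2})+\frac14f_0(f_1+f_2).
\end{split}
\end{equation}
Conversely, every real unit sequence gives a point of $\cK$, since an overall sign does not matter. Cauchy--Schwarz gives $0\le b\le1$.

For all real $p$ and $d$ we have the identity
\begin{equation}\label{sos}
\begin{split}
&8p\,\nu+4\big[1-p-d(1+p)\big]\,b+(p+d)^2\\
&\quad=\sum_{n\ge0}\big[f_{n+2}+(1-d)f_{n+1}+pf_n\big]^2+(f_1+pd\,f_0)^2+d\big[2p+d(1-p^2)\big]f_0^2 .
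\end{split}
\end{equation}
To check it, multiply $(p+d)^2$ by $\sum f_n^2$ and insert \eqref{seq}. On both sides the coefficients are
\[
\begin{array}{c|c|c|c|c}
f_0^2&f_0f_1&f_n^2\ \ (n\ge1)&f_nf_{n+1}\ \ (n\ge1)&f_nf_{n+2}\ \ (n\ge0)\\ \hline
(p+d)^2&2p&1+p^2+(1-d)^2&2(1-d)(1+p)&2p
\end{array}
\]
Whenever the last coefficient in \eqref{sos} is nonnegative, the left-hand side is nonnegative on $\cK$.

Suppose that this coefficient vanishes and that
\begin{equation}\label{stable}
|p|<1,\qquad|1-d|<1+p .
\end{equation}
Then both roots of $x^2+(1-d)x+p$ lie in the open unit disc. The sequence defined by $f_1=-pdf_0$ and $f_{n+2}=-(1-d)f_{n+1}-pf_n$ is square summable, and it makes the right-hand side zero. After normalization it gives a point of $\cK$ where equality holds.

\subsection{The lower boundary}

Take $d=0$ and $p>0$. Then \eqref{sos} gives
\[
\nu\ge\frac b2-\frac b{2p}-\frac p8 .
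\]
These lines are the tangents, at $b=p^2/4$, of the strictly convex curve $(b-\sqrt b)/2$. That curve therefore bounds $\cK$ from below. For $0<p<1$ condition \eqref{stable} holds, so the tangent meets $\cK$. It can do so only at the point of tangency. This proves that \eqref{lower} is the lower boundary for $0<b<1/4$.

For $b\ge1/4$ take $p=1$ and $d=4b-1\ge0$. Then \eqref{sos} gives $\nu\ge2b^2-b$, and equality is attained by \eqref{parab}.

\subsection{The upper boundary}

Take $p=-r$ and $d=2r/(1-r^2)$, with $0<r<1$. The last term of \eqref{sos} vanishes, and the left-hand side equals $8r[\Lambda_r(b)-\nu]$. Hence $\nu\le\nu_+(b)$ on $\cK$.

Condition \eqref{stable} now reads $r<d<2-r$. It holds for $r<r_*$, where $r_*\approx0.53$ is the unique solution of $d+r=2$. For each such $r$, the line $\Lambda_r$ meets $\cK$ at a point with some abscissa $b_r$. All the lines lie above $\cK$, so that point is $(b_r,\nu_+(b_r))$, and $(\partial_r\Lambda_r)(b_r)=0$. This equation is linear in $b_r$, with solution
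\[
b_r=\frac{r^2(1+r^2)(1+8r^2-r^4)}{4(1+2r-r^2)(1+r)(1-r)^3}.
\]
The solution is continuous in $r$ and tends to zero with $r$. Putting $b=\nu=1$ in the left-hand side of \eqref{sos} gives
\[
\Lambda_r(1)=1+\frac{(2-r-d)^2}{8r}.
\]
This is minimal at $r_*$, so $b_r\to1$ as $r\uparrow r_*$. Thus $(b,\nu_+(b))\in\cK$ for every $0<b<1$.

At the endpoints, $\nu_\pm(0)=0$ and $\nu_\pm(1)=1$, and both points lie in the closure of \eqref{parab}. Convexity fills the region between the two boundaries. Finally, $\nu_-$ has minimum $-1/8$, and $\nu_+(b)\le\Lambda_{r_*}(b)\le\Lambda_{r_*}(1)=1$. These values are taken in \eqref{parab} at $\omega=\sqrt3$ and $\omega=0$. Theorem \ref{markov} is proved.\qed

\section{Additional remarks}\label{rem}

For the perturbation and observable considered here, Dechant's inequality \cite{dechant} reads
\begin{equation}\label{fri}
|\hat R(i\omega)|^2\le\kappa\,\re\hat C(i\omega),\qquad\omega\in\mathbb R .
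\end{equation}
By (a), an admissible pair remains admissible when $\lambda$ is lowered. Letting $\lambda\downarrow0$ in \eqref{ineq} gives \eqref{fri}. In the exponential example, \eqref{fri} yields $\mu<\mu'$ but not the rest of \eqref{example}.

Theorem \ref{main} also supplies a converse to \eqref{fri}. Let $C$ be continuous, let $C$ and $R$ be integrable, and assume \eqref{fri}. The proof that (b) implies (c), with $\lambda=\epsilon=0$, gives $C=\phi\star\phi+k$ with $\phi=\sqrt{2/\kappa}\,R$. For each $\lambda>0$, the covariance $e^{-\lambda t}C$ and the response $e^{-\lambda t}(R+\lambda C)$ then satisfy (c), with coupling strength $\kappa+\lambda C(0)$. As $\lambda\downarrow0$ these pairs converge uniformly to $(\gamma,C)$. So \eqref{fri} cannot be improved if nothing is known about the relaxation time. It then gives no bound on the friction coefficient: as $\lambda\downarrow0$, the regions of Theorem \ref{markov} exhaust the half-plane $B>0$ in the variables $(B,\bar\gamma)$.

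The gap \eqref{poinc} was used by Dechant \cite{psd} to bound power spectra, and $b\le1$ follows from that work. Gu \cite{gu} combined it with the entropy production to bound the violation of the fluctuation--dissipation relation for jump processes. Such bounds, like the Harada--Sasa equality \cite{hs} and its version for media \cite{tano}, concern the dissipation, which we have left free. We have not determined which pairs remain possible when the dissipation is also prescribed.

Several of our tools are classical. That steady currents cannot slow the $L^2$ relaxation below the reversible rate is the basis of \cite{hwang}. The balance \eqref{bal} and the shift blocks come from the dilation theory of contractions \cite{nagy} and from stochastic realization theory \cite{lp}. Realizations of rational memory kernels by \emph{thermal} baths are discussed in \cite{funo}. Nonreciprocal linear couplings are a known source of nonequilibrium memory and noise \cite{loos}. Our problem differs in that response and covariance are prescribed separately, the probe acts through a potential, and the temperature and gap are fixed. Imitating a graph in three dimensions follows an idea of Colin de Verdi\`ere \cite{cdv} for self-adjoint Laplacians. The exponential interpolation in the tubes is that of Scharfetter and Gummel \cite{sg}.

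The three-dimensional baths of Lemma \ref{tubes} have small periodic cells and strong forces. They show that low dimension and independence of the bath particles impose no further relation. Additional restrictions may hold when the forces are bounded, or in dimensions one and two.

The necessity proof uses only \eqref{maes} and a Poincar\'e inequality for the symmetric part of $L$. Inequality \eqref{ineq} and the bounds of Theorem \ref{markov} therefore hold for any Markov bath whose friction has that form. This includes finite jump processes in which an energy change is shared equally between the forward and backward rates \cite{bmw}. Inertial baths are not covered. Theorem \ref{markov} also does not apply to infinite media with long-time tails \cite{gkt}, which have no gap.

\section{Conclusions}

For an overdamped bath with given temperature, coupling strength and relaxation time, the second fluctuation--dissipation theorem is replaced by inequality \eqref{ineq}. Every such bath obeys it, and every pair that obeys it is produced by such baths to any accuracy. For multi-exponential kernels, \eqref{ineq} and the sum rule \eqref{sum} decide exactly whether a proposed Langevin model comes from a driven bath, and the proof constructs one when it does. In the Markov limit the Einstein relation widens to an explicit convex region, whose lowest point is reached by the uniformly driven rotor.

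\end{document}
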